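# FINITE-DIMENSIONAL HJM REALIZATIONS WITHOUT A NON-DEGENERACY ASSUMPTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Filipović and Teichmann proved that generic finite-dimensional realizations (FDRs) of Heath–Jarrow–Morton models are affine when the volatility depends on a non-degenerate family of linear functionals of the forward curve. We treat arbitrary finite families. An integer $\delta$, which vanishes exactly in the non-degenerate case, bounds the number of non-affine directions of every generic FDR. For analytic or globally realizable volatilities that grow more slowly than a square root, generic FDRs are affine whatever the value of $\delta$. Both results are sharp. For volatilities depending on benchmark yields and forward rates, we show that non-degeneracy is necessary for the affine conclusion, and we find all curved two-dimensional realizations. They form two families. Finally, every elliptic factor model, plus arbitrarily small Vasicek factors, sits inside a generic FDR.

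## 1. INTRODUCTION

We study Heath–Jarrow–Morton (HJM) models [9] that have a finite-dimensional realization for every initial curve in an open set. If $r_t(x)$ is the forward rate at time $t$ for the date $t+x$, the model is the equation

$$dr_t=\Big(Ar_t+\sum_{j=1}^d\mathcal S(\sigma^j(r_t))\Big)dt+\sum_{j=1}^d\sigma^j(r_t)\,dW^j_t. \tag{1.1}$$

Here $A=d/dx$, $\mathcal S(f,g)(x)=f(x)\int_0^xg$ and $\mathcal S(f)=\mathcal S(f,f)$. Solutions are mild. As in Filipović and Teichmann [5], the state space is a separable Hilbert space $H$ of continuous functions on $\mathbb R_{\ge0}$ with the following properties.

(H1) The evaluations $ev_x$ are continuous.

(H2) The shifts form a strongly continuous semigroup. Its generator $A$ is unbounded and has domain $\{h\in H\cap C^1\mid h'\in H\}$.

(H3) $\mathcal S:H_0\times H_0\to H$ is continuous for a closed subspace $H_0$.

**Example 1** ([4, Section 5]). *Let $w\ge1$ be a non-decreasing $C^1$-function with $w^{-1/3}\in L^1$ and $w(x)=O(e^{\alpha x})$ for some $\alpha>0$. The space $H_w$ has the norm $\|h\|^2=h(0)^2+\int_0^\infty h'^2w$. The long rate $ev_\infty(h)=\lim_{x\to\infty}h(x)$ is continuous on $H_w$, and $H_0=\ker ev_\infty$ is contained in $L^1$.*

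Let $E=D(A^\infty)$ and $E_0=\{h\in E\mid A^nh\in H_0\text{ for all }n\geq 0\}$, with their Fréchet topologies. Our only standing assumption on the volatility is

(A) $\sigma^j=\phi^j\circ\ell$, where $\ell:H\to\mathbb R^p$ is continuous and linear, and $\phi^j:O\to E_0$ is smooth on an open set $O\subset\mathbb R^p$.

We may take the components of $\ell$ to be linearly independent. The main examples are the *benchmarks*: the forward rates $ev_x$ and the unnormalized yields $Y_x(h)=\int_0^xh$.

The Stratonovich drift of (1.1) is

$$\mu(h)=Ah+\sum_j\Big(\mathcal S(\sigma^j(h))-\tfrac12D\sigma^j(h)\sigma^j(h)\Big).$$

Let $\mathfrak g$ be the span of the $\sigma^j$ and of all iterated Lie brackets of $\mu,\sigma^1,\dots,\sigma^d$. Put

$$V(h)=\{X(h)\mid X\in\mathfrak g\},\qquad D_{LA}=\langle\mu\rangle+V.$$

Up to shrinking the open set, a weak foliation by finite-dimensional invariant submanifolds exists if and only if $D_{LA}$ has constant finite dimension [5, Theorem 8 and Proposition 2]. By Lemma 3 below, this can be expressed through $V$.

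**Definition 1.** *Equation (1.1) has a* generic FDR *of dimension $k+1$ on an open set $U\subset E\cap\ell^{-1}(O)$ if $V$ has constant finite dimension $k$ on $U$. The FDR is* affine *if the derivative of $h\mapsto V(h)$ vanishes in all directions of $D_{LA}$.*

In the affine case, solutions are locally of the form $r_t=\psi(t)+\sum_iZ^i_t\Lambda_i$ with fixed curves $\Lambda_i$.

The Lie algebraic approach is due to Björk and Svensson [2]; see also [1]. The principal structural result is the following; see also [6, 8].

**Theorem 1** ([5, Propositions 1 and 3]). *Assume*

(ND) *$(\ell,\ell A,\dots,\ell A^q):E\to\mathbb R^{p(q+1)}$ is onto for every $q\ge0$.*

*Then $V$ is locally constant for every generic FDR.*

Under (ND), the two-dimensional models are the Hull–White extensions of the Vasicek and Cox–Ingersoll–Ross models [7]. Later work starts from affine realizations [12]. Other papers obtain flat invariant manifolds from different hypotheses, such as small jumps [13] or compatibility with every diffusion coefficient [10].

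Condition (ND) fails for natural choices of $\ell$. Since $Y_TA=ev_T-ev_0$, it excludes a volatility that depends on the short rate, the $T$-forward rate and the $T$-yield. This exclusion is pointed out in [7, Section 4]. To our knowledge, it has not been decided whether the conclusion survives in such cases.

We attach to every $\ell$ a *defect* $\delta(\ell)\in\mathbb N_0$, which vanishes exactly under (ND), and prove the following.

i) For every generic FDR, $V$ is locally a function of $\delta(\ell)$ linear functionals. Its leaves are ruled by affine spaces of dimension at least $k-\delta(\ell)$ (Theorem 2). Theorem 1 is the case $\delta=0$.

ii) On $H_w$, suppose $\|\phi(y)\|^2=o(|y|)$, and that $\phi$ is analytic or the FDR is global. Then the FDR is affine for *every* $\ell$ (Theorem 3).

iii) For benchmark volatilities, a leaf of $V$ in a two-dimensional FDR is straight, or belongs to one of two explicit families. Both families occur (Theorem 4).

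iv) For a list of benchmarks, all generic FDRs are affine if and only if $\delta=0$ (Theorem 5). The conclusion of Theorem 1 is false for $\ell=(ev_0,ev_T,Y_T)$.

v) Every elliptic factor model, plus small Vasicek factors, occurs in a generic FDR (Theorem 6). The bound in i) and the growth rate in ii) are optimal (Corollary 1).

The mechanism is the same throughout. When (ND) fails, the volatility can observe both a functional $m$ and its drift $mA$. Through the HJM drift it can then act as a feedback that cancels $mA$.

## 2. THE DEFECT OF A FAMILY OF FUNCTIONALS

The operator $A$ acts on $E'$ by $m\mapsto mA$. Let $L\subset E'$ be the span of the components of $\ell$, and put

$$L_{-1}=0,\qquad L_q=L+LA+\dots+LA^q,\qquad d_q=\dim L_q/L_{q-1}.$$

Call a finite-dimensional subspace $N\subset\bigcup_qL_q$ *admissible* if $NA\subset N+L$. This notion comes from geometric control theory [14].

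**Lemma 1.** *The sequence $d_q$ is non-increasing, with limit $d_\infty$ say. There is a largest admissible subspace $N_\ell$, and its dimension is*

$$\delta(\ell):=\sum_{q\ge0}(d_q-d_\infty).$$

*In particular, (ND) holds if and only if $\delta(\ell)=0$.*

*Proof.* Let $N$ be admissible, and put $e_q=\dim(N+L_q)/(N+L_{q-1})$. The map $A$ sends each of these quotients onto the next one, so $e_q$ is non-increasing. Taking $N=0$ gives the first claim.

For large $q$ we have $N\subset L_{q-1}$. Hence $e_q=d_q$ and $\dim N+\sum_{j\le q}e_j=\sum_{j\le q}d_j$. It follows that

$$\dim N=\delta(\ell)-\sum_q(e_q-d_\infty)\le\delta(\ell).$$

Sums of admissible spaces are admissible, so a largest one exists. Let $N$ be that space, and suppose $e_q>e_{q+1}$. Then there are $m_0,n_0,\dots,n_q\in L$ with

$$m_0A^q\notin N+L_{q-1},\qquad m_0A^{q+1}+\sum_{j=0}^qn_jA^j\in N.$$

Put $m_i=m_{i-1}A+n_{q+1-i}$ for $1\le i\le q$. Then $m_qA+n_0\in N$, so $N+\langle m_0,\dots,m_q\rangle$ is admissible. Hence $m_0\in N$, which gives $m_0A^q\in N+L_{q-1}$, a contradiction. So $e_q$ is constant and $\dim N=\delta(\ell)$.

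Finally, (ND) says that $d_q=p$ for all $q$. □

**Lemma 2.** *Let $H=H_w$.*

i) *Every finite-dimensional $A$-invariant subspace of $E'$ lies in $\mathbb R\,ev_\infty$.*

ii) *Let $\ell$ consist of the $Y_x$, $x\in I$, and the $ev_x$, $x\in J$. Put $C=(I\cup\{0\})\cap J$ and $Y_0=0$. Then $N_\ell=\langle Y_x-Y_{x'}\mid x,x'\in C\rangle$, so $\delta(\ell)=\max(|C|-1,0)$.*

iii) *If $L$ is spanned by linear combinations of benchmarks, then $N_\ell$ is spanned by linear combinations of yields, and*

$$m,\ mA,\ mA^2\in L\quad\text{implies}\quad m=0. \tag{2.1}$$

*Proof.* i) An element $m$ of such a subspace satisfies $m\,P(A)=0$ for some polynomial $P\ne0$. Solving an ODE backwards shows that $P(A)$ maps $C_c^\infty[0,\infty)$ onto itself. So $m$ vanishes on that space.

This space is dense in $E_0$: if $h\in E_0$ and $\chi_R$ are standard cut-offs, then $-\int_\cdot^\infty\chi_Rh'\to h$ in $E$. Since $E=\mathbb R\mathbf 1\oplus E_0$, the claim follows.

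ii) and iii) The functionals $Y_x$ ($x>0$) and $ev_xA^j$ are linearly independent. Give them the orders $-1$ and $j$, respectively. Then $A$ raises the top order of every non-zero combination by exactly one. This proves (2.1).

It also shows that all non-zero elements of an admissible space have order $-1$. In case ii), admissibility thus means $N\subset\langle Y_x\mid x\in I\rangle$ and $NA\subset\langle ev_x\mid x\in J\rangle$. The formula follows from $Y_xA=ev_x-ev_0$. □

## 3. INVARIANT DISTRIBUTIONS AND TRANSLATIONS

By [5, Lemma 1], $\mathcal S:E_0\times E_0\to E$ is continuous. Hence $\mu=A+\Gamma\circ\ell$ with $\Gamma$ smooth. By induction, every $X\in\mathfrak g$ is a smooth function of $(\ell h,\dots,\ell A^rh)$ for some $r$. Such a field is invariant under translation by

$$F_r=\bigcap_{j\le r}\ker\ell A^j\subset E.$$

The next statement corresponds to [5, Lemmas 7 and 8].

**Lemma 3.** *If $D_{LA}$ has constant finite dimension $k+1$ on $U$, then $V$ has dimension $k$ on $U$. If $V$ has constant finite dimension on $U$, then $\mu\notin V$ on a dense open subset.*

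*Proof.* Both claims follow once we exclude an open set on which $V$ is spanned by finitely many elements of $\mathfrak g$ and contains $\mu$. On such a set, for some $r$ and all small $v\in F_r$,

$$Av=\mu(h+v)-\mu(h)\in V(h).$$

Since $F_r$ has finite codimension and $\dim\ker A\le1$, the space $E$ would be finite-dimensional. But $E$ is dense in $H$ and $A$ is unbounded. □

For the rest of this section, $V$ has constant dimension $k$ on $U$. Brackets of local sections of $V$ with one another and with $\mu$ are then again sections.

Near any point, choose $\pi_1,\dots,\pi_k\in H'$ that are linearly independent on $V$. The *normalized frame* $X_1,\dots,X_k$ of $V$ is defined by $\pi_i(X_j)=\delta_{ij}$. A section annihilated by all $\pi_i$ is zero, so $[X_i,X_j]=0$. Locally the $X_i$ depend on finitely many linear functionals. Their flows therefore reduce to finite-dimensional ODEs, and they parametrize the leaves of $V$.

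Regard $v\in E$ as a constant vector field, and define

$$\mathcal T(U)=\{v\in E\mid [v,X]\text{ is a section of }V\text{ for every local section }X\text{ of }V\text{ in }U\}.$$

**Lemma 4.** *Write $\mathcal T=\mathcal T(U)$.*

i) *$v\in\mathcal T$ if and only if $DX_i\cdot v=0$ for all normalized frames. So $\mathcal T$ is a closed subspace, and $V(h+v)=V(h)$ whenever $v\in\mathcal T$ and $[h,h+v]\subset U$.*

ii) *$A(\mathcal T\cap\ker\ell)\subset\mathcal T$.*

iii) *Every point of $U$ has a neighborhood $U_0$ such that $F_r\subset\mathcal T(U_0)$ for some $r$.*

*Proof.* i) The field $[v,X_i]=\pm DX_i\cdot v$ is annihilated by all $\pi_j$. So it is a section if and only if it vanishes.

ii) If $\ell(v)=0$, then $[\mu,v]$ is the constant field $\pm Av$. Now use

$$[[\mu,v],X]=[\mu,[v,X]]-[v,[\mu,X]].$$

iii) Use a local frame consisting of elements of $\mathfrak g$. □

Part ii) is a coordinate-free form of the differentiation argument in [5, Proposition 3].

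Now let $H=H_w$. The long rate annihilates $\mu$ and the $\sigma^j$, so $D_{LA}\subset E_0$. For a normalized frame put

$$a^{jl}=\sum_n\pi_j(\sigma^n)\pi_l(\sigma^n),\qquad K_{jl}=\mathcal S(X_j,X_l)-\tfrac12DX_j\cdot X_l.$$

Then

$$\mu(h)\equiv Ah+\sum_{j,l}a^{jl}(h)K_{jl}(h)\pmod{V(h)}. \tag{3.1}$$

Let $\Pi f=f-\sum_j\pi_j(f)X_j$, and let $g(\xi)$ be an integral curve of $X_i$ on a compact interval. Call a smooth $E$-valued function $f(\xi)$ *parallel* if

$$(\Pi f)'=DX_i(g)\cdot\Pi f.$$

This is parallelism for the Bott connection. It depends only on $f$ modulo $V(g)$, and its integrated form is preserved under uniform limits.

**Lemma 5.** i) *A constant $v$ is parallel if and only if $DX_i(g)\cdot v=0$.*

ii) *Let $v\in\mathcal T$, and suppose all segments $[g(\xi),g(\xi)+v]$ lie in $U$. Then*

$$Ag+Av+\sum_{j,l}a^{jl}(g+v)K_{jl}(g) \tag{3.2}$$

*is parallel.*

iii) *If $f$ is parallel and $f(\xi_0)\in\mathcal T+V(g(\xi_0))$, then there is a constant $v\in\mathcal T$ with $f(\xi)\in v+V(g(\xi))$ for all $\xi$.*

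*Proof.* i) Since the $X_j$ commute, $(\Pi v)'-DX_i\cdot\Pi v=-DX_i\cdot v$.

ii) The bracket $[\Pi\mu,X_i]$ is a section annihilated by all $\pi_j$, so it vanishes. Thus $\mu$ is parallel along every integral curve of $X_i$. By Lemma 4, the frame extends along the segments and is invariant under translation by $v$. So $g+v$ is an integral curve with the same values of $X_j$ and $DX_j$ as $g$. Apply (3.1) on $g+v$.

iii) Choose $v\in\mathcal T$ with $\Pi(f-v)(\xi_0)=0$. By i), $\Pi(f-v)$ solves the linear equation above. Its solutions are unique, because $DX_i$ factors through finitely many functionals. □

## 4. AFFINE REALIZATIONS

Let $F\subset E$ be the common kernel of $N_\ell$. It has codimension $\delta(\ell)$ and does not depend on $\phi$.

**Theorem 2.** *Suppose (1.1) has a generic FDR of dimension $k+1$ on $U$. Then*

$$V(h+v)=V(h)\qquad\text{whenever }v\in F\text{ and }[h,h+v]\subset U.$$

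*For every $h\in U$, the leaf of $V$ through $h$ contains a neighborhood of $h$ in the affine space $h+(V(h)\cap F)$. This space has dimension at least $k-\delta(\ell)$.*

*Proof.* Take $U_0$ and $r$ from Lemma 4 iii), and let $N\subset E'$ be the annihilator of $\mathcal T(U_0)$. Then $N\subset L_r$, and $\mathcal T(U_0)$ is the common kernel of $N$.

For $m\in N$, Lemma 4 ii) shows that $mA$ vanishes on the common kernel of $N+L$. Hence $mA\in N+L$. So $N$ is admissible, $N\subset N_\ell$, and $F\subset\mathcal T(U_0)$. As the sets $U_0$ cover $U$, we get $F\subset\mathcal T(U)$. This proves the first claim.

For $v\in V(h)\cap F$ and small $t$ we now have $v\in V(h+tv)$. So the segment is tangent to $V$ and lies in the leaf. □

**Remark 1.** In [5], $\ell$ may take values in a Banach space. Lemma 4 does not use that $\ell$ has finite rank, and it gives that version of Theorem 1 too. Suppose $F_r\subset\mathcal T(U_0)$, and let $v\in F_{r-1}$, where $F_{-1}=E$. By (ND) there is $v'\in F_r$ with $\ell A^{r+1}v'=\ell A^rv$. Then $v\in Av'+F_r\subset\mathcal T(U_0)$. Descending in $r$ gives $\mathcal T(U_0)=E$.

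The next result replaces (ND) by a growth condition. It covers all bounded analytic volatilities.

**Theorem 3.** *Let $H=H_w$, let $\ell$ be arbitrary, and let $O=\mathbb R^p$. Assume*

$$\|\phi^j(y)\|_H^2=o(|y|)\quad\text{as }|y|\to\infty,\qquad j=1,\dots,d. \tag{4.1}$$

*Suppose (1.1) has a generic FDR on $U$, and that either $U=E$ or the maps $\phi^j:\mathbb R^p\to H$ are real-analytic. Then the FDR is affine, and $V$ is locally a function of the long rate alone. If the components of $\ell$ are linear combinations of benchmarks, $V$ is locally constant.*

*Proof.* We show that $\mathcal T=\mathcal T(U)$ is $A$-invariant. Fix $v\in\mathcal T$, a normalized frame, and a short integral curve $g$ of $X_i$. The functions $a^{jl}$ are defined on all of $H$. Put

$$f_t=Ag+tAv+\sum_{j,l}a^{jl}(g+tv)K_{jl}(g).$$

If $U=E$, then $f_t$ is parallel for all $t$ by Lemma 5 ii).

In the analytic case, the lemma gives this for small $t$. The equation for parallelism depends on $t$ only through $t$ itself, $a^{jl}(g+tv)$ and $Da^{jl}(g+tv)\cdot g'$. These are analytic in $t\in\mathbb R$, so again $f_t$ is parallel for all $t$.

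By (4.1), $a^{jl}(g+tv)=o(t)$ uniformly along $g$. Hence $f_t/t\to Av$ uniformly in $E$ as $t\to\infty$, and the constant $Av$ is parallel. Lemma 5 i) gives $DX_i(g)\cdot Av=0$. Since $i$ and $g$ are arbitrary, $Av\in\mathcal T$.

The annihilator of $\mathcal T$ is therefore $A$-invariant. By the proof of Theorem 2 it lies in $N_\ell$. Lemma 2 i) now gives $E_0\subset\mathcal T$. So $V$ depends locally only on the long rate, and the FDR is affine because $D_{LA}\subset E_0$. For benchmarks, $ev_\infty\notin N_\ell$ by Lemma 2 iii), so $\mathcal T=E$. □

## 5. TWO-DIMENSIONAL REALIZATIONS

From now on $H=H_w$. In this section $d=1$, and primes on functions of $\xi$ denote $\partial_\xi$.

For a smooth curve $g:I\to E$ with $g'\in E_0\setminus\{0\}$, put $K=\mathcal S(g')-\frac12g''$. We consider the equations

$$Ag+a_0K=c_0+b_0g',\qquad a_1K=c_1+b_1g'. \tag{5.1}$$

Here $a_i,b_i$ are smooth real functions of $\xi$ with $a_1>0$, and $c_0,c_1\in E$ are constant with $c_1\ne0$. We first show that (5.1) produces generic FDRs.

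**Proposition 1.** *Let $g$ satisfy (5.1). Let $m$ and $mA$ be linearly independent continuous functionals on $H$, with $m(c_1)\neq0$ and $m(g')\ne0$ on $I$. Write $h=u+g(\xi)$ with $m(u)=0$, and put*

$$\theta(u)=-\frac{mA(u)+m(c_0)}{m(c_1)},\qquad a=a_0(\xi)+\theta(u)a_1(\xi),\qquad\sigma(h)=\sqrt a\,g'(\xi).$$

*On the non-empty open set where $a>0$, $\sigma$ is a smooth function of $(m(h),mA(h))$, and (1.1) has a generic two-dimensional realization. The leaves of $V$ are translates of arcs of $g$. For every initial curve of $H$ in this set, the local solution is $r_t=u_t+g(\xi_t)$, where*

$$\dot u=Au+c_0+\theta(u)c_1,\qquad d\xi=(b_0+\theta(u) b_1)\,dt+\sqrt a\,dW. \tag{5.2}$$

*Proof.* We have $\xi=(m\circ g)^{-1}(m(h))$ and $mA(u)=mA(h)-mA(g(\xi))$, so $\sigma$ has the stated form. Since $mA$ does not vanish on $\ker m$, the function $\theta$ takes all real values. So for every $\xi$ there is $u$ with $a>0$.

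By (5.1),

$$\mu(h)\equiv Au+c_0+\theta(u)c_1\pmod{g'(\xi)}.$$

The right side is independent of $\xi$, and it lies in $\ker m$ by the choice of $\theta$. In the coordinates $(u,\xi)$, therefore, $[\mu,\partial_\xi]$ is a multiple of $\partial_\xi$. Hence $V=\langle g'(\xi)\rangle$.

The equation for $u$ is a bounded affine perturbation of $\dot u=Au$. Its mild solution satisfies $\frac d{dt}m(u_t)=0$, so $(u_t,\xi_t)$ are the coordinates of $r_t$. By Itô's formula and (5.1), the drift of $r_t$ is

$$Au+Ag+aK+\tfrac12ag''=Ar+\mathcal S(\sigma(r)).\qquad □$$

Conversely, (5.1) holds on every curved leaf.

**Lemma 6.** *Assume (2.1), and let $\sigma\ne0$ and $V=\langle\sigma\rangle$ on $U$. Then every arc of a leaf of $V$ that is not a line segment contains a subarc that is nowhere straight and satisfies (5.1).*

*Proof.* Let $\mathcal T=\mathcal T(U)$, with annihilator $N$. Since $V=\langle\phi\circ\ell\rangle$, we have $N\subset L$. By Lemma 4 ii), $NA\subset N+L=L$. If $m$ and $mA$ both lie in $N$, then (2.1) gives $m=0$. Hence $\mathcal T+A\mathcal T=E$. Choose a subspace $Z\subset\mathcal T$ that $A$ maps isomorphically onto $E/\mathcal T$.

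Let $g$ be an integral curve of the normalized field $X$. After shrinking the arc, $g''=DX\cdot X\neq0$, and so $g'\notin\mathcal T$. Write $a=a^{11}$ and $a_v=Da(g)\cdot v$. By Lemma 5 ii), $Ag+a(g)K$ is parallel. Differentiating (3.2) in $v$ shows that $Av+a_vK$ is parallel for every $v\in\mathcal T$. Fix $\xi_0$, and consider the linear map

$$\Phi:Z\to E/(\mathcal T+\mathbb Rg'(\xi_0)),\qquad v\mapsto Av+a_v(\xi_0)K(\xi_0).$$

Its target has dimension $\dim Z-1$. For $v\in\ker\Phi$, Lemma 5 iii) gives

$$a_vK=c_v+b_vg',\qquad\text{with }c_v\text{ constant and }c_v\equiv-Av\pmod{\mathcal T}. \tag{5.3}$$

We claim that $\dim\ker\Phi=1$. Otherwise (5.3) gives two independent constants in $\langle K(\xi),g'(\xi)\rangle$. This span is then a fixed plane. The plane contains $g''$, and hence also $\mathcal S(g')$.

The primitives $\int_0^\cdot f$ of the elements $f$ of this plane form a plane $\mathcal A$. It contains both $B_\xi=\int_0^\cdot g'(\xi)$ and $B_\xi^2$. The $B_\xi$ include three pairwise non-proportional elements, whose squares span all products of two elements of $\mathcal A$. So $\mathcal A$ is a finite-dimensional algebra of continuous functions vanishing at $0$. Each element then satisfies a polynomial equation, is constant, and is therefore zero. This contradiction proves the claim.

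Thus $\Phi$ is onto. Choose $v\in Z$ such that the parallel field $Ag+Av+(a(g)+a_v)K$ lies in $\mathcal T+\mathbb Rg'$ at $\xi_0$. Lemma 5 iii) gives the first equation in (5.1).

The second equation is (5.3) for a non-zero $v\in\ker\Phi$. Here $c_v\ne0$, and $a_v$ cannot vanish on an interval, since $g'$ would be proportional to $c_v$ there. Shrink the arc, and replace $v$ by $-v$ if necessary, to get $a_v>0$. □

**Lemma 7.** *Let $g$ satisfy (5.1). After a change of parameter, there is a smooth function $\omega(x,\xi)$ with $g'=-\omega_x$ and*

$$\omega_\xi+\omega^2=Q(\xi)+\lambda(x), \tag{5.4}$$

$$\omega_x=(\beta(\xi)\omega)_\xi+f_0(\xi)+f_1(\xi)\lambda(x), \tag{5.5}$$

*where all coefficients are smooth and $\lambda_x\in E_0\setminus\{0\}$. Conversely, these equations with non-constant $\lambda$ imply (5.1), with $c_1=\lambda_x$.*

*Proof.* A change of parameter multiplies $K$, modulo $g'$, by the square of its derivative. So we may assume $a_1=2$. Put

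$$B=\int_0^xg',\qquad\omega=\tfrac12b_1-B,\qquad\lambda=\int_0^xc_1.$$

Since $2\int_0^xK=B^2-B_\xi$, the second equation of (5.1) integrates to (5.4). Also $c_1\in E_0$, because $K,g'\in E_0$.

Eliminating $K$ from the first equation gives $Ag=c_0+\beta g'-\frac12a_0\lambda_x$ for some function $\beta(\xi)$. Integrate in $x$ and differentiate in $\xi$ to obtain (5.5).

Conversely, (5.4) gives $2K=\lambda_x+2\omega(0,\xi)g'$. Integrating (5.5) in $\xi$ and differentiating in $x$ gives the first equation of (5.1). □

Systems like (5.4)–(5.5) are familiar from the bispectral problem [3], where Bessel functions and Darboux transforms also appear. The proof below does not use that theory.

**Theorem 4.** *Assume (2.1), which holds for all benchmark volatilities. Let $\sigma\ne0$ and $V=\langle\sigma\rangle$ on $U$. Then every leaf of $V$ has a dense open subset on which it is locally of one of the following types. Here $h_*$ is a function of $x$ alone.*

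(a) *A line segment.*

(b) *(Bessel type)*

$$g(\xi)(x)=h_*(x)-\partial_x\log\Psi(e^{-\kappa x}\xi),\qquad\xi>0,$$

*where $\kappa>0$, $\Psi>0$, and $\Psi''(s)=(\gamma_1+\gamma_2s^{-2})\Psi(s)$ with $\gamma_1\ne0$.*

(c) *(Darboux type)*

$$g(\xi)(x)=h_*(x)-\partial_x\big(\eta(x)\xi+\log|\eta(x)+\zeta(\xi)|\big),$$

*where $\zeta$ and $\eta$ are non-constant solutions of*

$$\zeta'=\zeta^2-c^2,\qquad\eta_x=k_2(\eta^2-c^2)+k_1\eta,$$

*with $c\ge0$, $k_2\ne0$ and $ck_1=0$.*

*Conversely, let $g$ be a smooth curve in $E$ of type (b) or (c) with $g'\in E_0\setminus\{0\}$. Near each of its points, a translate of $g$ is a leaf of $V$ for a generic two-dimensional realization with $\ell=(ev_0,ev_T,Y_T)$, for some $T>0$.*

*Proof.* By Lemmas 6 and 7, it suffices to consider a nowhere straight arc satisfying (5.4)–(5.5), and we may shrink it freely. The function $\lambda$ is non-constant and has a finite limit, since $\lambda_x\in E_0\subset L^1$.

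Equating $\omega_{\xi x}$ and $\omega_{x\xi}$ gives

$$\lambda_x=R\omega+\tilde R, \tag{5.6}$$

where

$$R=\beta''+2f_0+2f_1\lambda,\qquad\tilde R=2\beta'(Q+\lambda)+\beta Q'+f_0'+f_1'\lambda.$$

For fixed $\xi$, equations (5.4)–(5.6) form an autonomous polynomial ODE in $x$ for $(\lambda,\omega)$. So both functions are analytic in $x$. We regard $R=R_0(\xi)+R_1(\xi)\lambda$ and $\tilde R$ as polynomials in $\lambda$.

*Case 1: $R_0=R_1=0$ on an interval.* Then $f_1=0$, and $\lambda_x=\tilde R$ is independent of $\xi$. As $\lambda$ is non-constant, $\beta'=-\kappa$ is constant. Hence $f_0=0$, and $n:=-2\kappa Q+\beta Q'$ is constant.

The equation $\lambda_x=-2\kappa\lambda+n$ has a bounded non-constant solution only if $\kappa>0$. After translating and possibly reflecting $\xi$, we may assume $\beta=-\kappa\xi$ and $\xi>0$. Solving for $\lambda$ and $Q$ gives

$$Q+\lambda=\gamma_1e^{-2\kappa x}+\gamma_2\xi^{-2},\qquad\gamma_1\ne0.$$

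By (5.5), $\xi\omega$ is a function of $e^{-\kappa x}\xi$. So $\omega=e^{-\kappa x}f(e^{-\kappa x}\xi)$, and (5.4) becomes $f'(s)+f(s)^2=\gamma_1+\gamma_2s^{-2}$. Writing $f=\Psi'/\Psi$ gives (b).

*Case 2: $(R_0,R_1)\ne(0,0)$ on an interval.* On an $x$-interval where $\lambda_x\neq0$, regard $\nu=\lambda_x$ as an analytic function of $\lambda$. Then $\omega=(\nu-\tilde R)/R$.

The function $\nu$ is not rational. Otherwise $\omega$ would be rational in $\lambda$. On a $\xi$-interval where its degree is constant, $\omega_\xi+\omega^2$ would have degree at least $2$ or at most $0$. This contradicts (5.4).

Substituting $\omega$ in (5.4) gives

$$(\nu-s)^2=\Delta,\qquad s=\tilde R+\tfrac12R',\qquad\Delta=\tfrac14R'^2+\tilde R'R+(Q+\lambda)R^2.$$

Since $1$ and $\nu$ are linearly independent over $\mathbb R(\lambda)$, the polynomials $s$ and $\Delta$ do not depend on $\xi$. In particular $\tilde R'=-\frac12R''$. The coefficient of $\lambda^3$ in $\Delta$ shows that $R_1$ is constant.

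If $R_1=0$, the coefficient of $\lambda$ shows that $R_0$ is constant. Then $\omega=(\nu-s)/R_0$ is independent of $\xi$, and the arc is straight. Hence $R=R_1(\lambda-z(\xi))$ with $R_1\ne0$. Put $y=(\nu-s)/R_1$, and let $P=\Delta/R_1^2$, a monic cubic. Then

$$y^2=P(\lambda),\qquad z'^2=4P(z),\qquad\omega=\frac{y-z'/2}{\lambda-z}. \tag{5.7}$$

The function $z$ is not constant, again because the arc is not straight. So we may assume $z'\ne0$.

Insert (5.7) in (5.5), using $\omega_x=(s+R_1y)\omega_\lambda$ and $y_\lambda=yP_\lambda/(2P)$. Comparing the coefficients of $y$ over $\mathbb R(\lambda)$ gives

$$\frac{sP_\lambda}{2P}=\beta'+\frac{s+(\beta-R_1/2)z'}{\lambda-z}.$$

The left side is independent of $\xi$ while $z$ varies, so it has no pole. Thus $s$, which has degree at most one, vanishes at every complex root of $P$. There are two possibilities.

- If $s\ne0$, then $P=(\lambda-\lambda_0)^3$ and $s=2k_1(\lambda-\lambda_0)$.
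- If $s=0$, put $k_1=0$. By analyticity, $\lambda_x^2=R_1^2P(\lambda)$ and $2\lambda_{xx}=R_1^2P_\lambda(\lambda)$ for all $x$. Letting $x\to\infty$ shows that $\lambda(\infty)$ is a multiple root of $P$.

In both cases $P=(\lambda-\lambda_0)(\lambda-\lambda_1)^2$, with $\lambda_1=\lambda_0$ in the first and $\lambda_1=\lambda(\infty)$ in the second. Define

$$\eta=\frac y{\lambda-\lambda_1},\qquad\zeta=\frac{z'}{2(z-\lambda_1)}.$$

Then $\eta^2=\lambda-\lambda_0$ and $\zeta^2=z-\lambda_0$. The first identity shows that the meromorphic function $\eta$ is analytic on $\mathbb R_{\ge0}$. It also shows that $\lambda_1-\lambda_0=c^2$ for some $c\ge0$, and we have $ck_1=0$. Differentiating both identities gives the ODEs in (c), with $k_2=R_1/2$. Finally, (5.7) becomes

$$\omega=\eta+\frac{\zeta'}{\eta+\zeta}. \tag{5.8}$$

This extends to all $x$ by analyticity, and $\eta+\zeta\neq0$ because $\zeta'\ne0$. Integrating $g'=-\omega_x$ gives (c).

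*The converse.* In case (b), the function $\omega=\partial_\xi\log\Psi(e^{-\kappa x}\xi)$ satisfies (5.4) with $\lambda=\gamma_1e^{-2\kappa x}$, and $\omega_x=-\kappa(\xi\omega)_\xi$.

In case (c), the function (5.8) satisfies $\omega_\xi+\omega^2=2\zeta'+\eta^2$. If $k_1\ne0$, translate $\xi$ so that $\zeta=-1/\xi$. Using $\omega-\zeta=(\eta^2-c^2)/(\eta+\zeta)$, we find

$$\partial_x\big(\eta\xi+\log|\eta+\zeta|\big)=(k_2+k_1\xi)(\omega-\zeta)+k_2\xi(\eta^2-c^2).$$

The $\xi$-derivative of this identity is (5.5), with $\lambda=\eta^2$.

By Lemma 7, (5.1) holds in both cases. Fix $\xi_0$. The functions $\lambda$ and $\omega(\cdot,\xi_0)$ are analytic and non-constant, so there is $T$ with $Y_T(c_1)\ne0$ and $Y_T(g'(\xi_0))\ne0$. Apply Proposition 1 with $m=Y_T$. □

**Remark 2.** The choice $\eta=-\tanh\kappa x$, $\zeta=-\coth\xi$, with $\kappa>\alpha$, gives a model of type (c). Its volatility is proportional to

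$$\operatorname{sech}^2(\kappa x)-\operatorname{sech}^2(\kappa x+\xi).$$

## 6. NON-AFFINE MODELS AS LEAVES OF A FOLIATION

We start with the simplest curve of type (b). For $\kappa>\alpha$ and $\xi>0$ let

$$g_\kappa(\xi)(x)=\kappa e^{-\kappa x}\xi\,\tanh(e^{-\kappa x}\xi),\qquad\int_0^xg_\kappa(\xi)=\log\frac{\cosh\xi}{\cosh(e^{-\kappa x}\xi)}.$$

This is a smooth curve in $E_0$. Direct differentiation gives

$$Ag_\kappa=-\kappa\xi g_\kappa',\qquad K=-\kappa e^{-2\kappa x}+\tanh(\xi)\,g_\kappa'. \tag{6.1}$$

So (5.1) holds. The corresponding time-homogeneous bond prices are those of a cosh model in Rogers' potential approach [11]. What is new is that the model extends to a generic FDR.

**Example 2.** *Take $m=Y_T$ in Proposition 1. For $Y_T(h)>0$, define $\xi=\xi(h)>0$ by $\cosh\xi=e^{Y_T(h)}\cosh(e^{-\kappa T}\xi)$, and put*

$$a(h)=\frac{2\big(h(T)-h(0)+g_\kappa(\xi)(0)-g_\kappa(\xi)(T)\big)}{1-e^{-2\kappa T}},\qquad\sigma(h)=\sqrt{a(h)}\,g_\kappa'(\xi).$$

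*This model has a two-dimensional realization at every curve with $Y_T(h)>0$ and $a(h)>0$. These include all curves with $Y_T(h)>0$ and $h(T)\ge h(0)$. The solution is $r_t=u_t+g_\kappa(\xi_t)$, where*

$$\dot u=Au-\kappa a\,e^{-2\kappa x},\qquad d\xi=(a\tanh\xi-\kappa\xi)\,dt+\sqrt a\,dW,$$

*and $a$ is deterministic along the solution.*

When $e^{-\kappa x}\xi$ is small,

$$g_\kappa(\xi)(x)=\kappa\sum_{j\ge1}t_j\xi^{2j}e^{-2j\kappa x},\qquad t_1=1,\quad t_2=-\tfrac13, \tag{6.2}$$

with infinitely many $t_j\ne0$. The powers $\xi^{2j}$ are linearly independent on every interval. Hence no arc of $g_\kappa$ lies in a finite-dimensional affine subspace.

**Theorem 5.** *Suppose $L$ contains $m$ and $mA$, where $m\notin\mathbb R\,ev_\infty$. Then there is a volatility $\sigma=\phi\circ\ell$ with a generic two-dimensional realization for which no leaf of $V$ lies in a finite-dimensional affine subspace.*

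*In particular, let $\ell$ consist of the $Y_x$, $x\in I$, and the $ev_x$, $x\in J$. Then the generic FDRs of all volatilities satisfying (A) are affine if and only if $(I\cup\{0\})\cap J$ has at most one element.*

*Proof.* The map $h\mapsto h'$ identifies $H_0$ with $L^2(w\,dx)$. By uniqueness of Laplace transforms, the functions $e^{-2\kappa x}$, $\kappa>\alpha$, are total in $H_0$. Choose $\kappa$ with $m(e^{-2\kappa x})\neq0$. By (6.2), $m(g_\kappa'(\xi))\ne0$ for small $\xi>0$. By Lemma 2 i), $m$ and $mA$ are linearly independent. So Proposition 1 applies.

For benchmarks, sufficiency follows from Lemma 2 ii) and Theorem 2. For necessity, take $m=Y_x-Y_{x'}$ with distinct $x,x'\in(I\cup\{0\})\cap J$. □

**Remark 3.** In [5], $\phi$ is defined on the whole space. To arrange this, compose $\phi$ with a smooth map $\mathbb R^p\to O$ that is the identity near a given point. The examples then satisfy every assumption of [5] except non-degeneracy.

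In higher dimensions, auxiliary Gaussian factors can supply any feedback.

**Lemma 8.** *Let $M\subset E$ be finite-dimensional, let $m^0:M\to\mathbb R^n$ be linear, and let $\varepsilon>0$. There exist*

- *exponentials $e_i=e^{-\beta_ix}\in E_0$, $0\le i\le n$, whose span $\Lambda$ satisfies $\Lambda\cap M=0$;*
- *a map $m:H\to\mathbb R^n$, made of linear combinations of yields, with $m|_M=m^0$ and $m(e_i)=m(e_i^2)=0$;*
- *real-analytic maps $\gamma^0,\dots,\gamma^n:\mathbb R^n\to\Lambda$, forming a basis of $\Lambda$ at every point, with $\gamma^i(0)=\sqrt\varepsilon\,e_i$ and $\|\gamma^i(\theta)\|^2=O(1+|\theta|)$;*

*such that $\Theta(\theta):=\sum_i\mathcal S(\gamma^i(\theta))$ is Lipschitz and $m(\Theta(\theta))=\theta$.*

*Proof.* Choose the $\beta_i$ rationally independent and large. Then the functions $e_i$, $e_i^2$ ($i\ge0$) and $e_0e_i$ ($i\ge1$) are linearly independent modulo $M$. Yields separate points of $H$, so a linear combination of yields can be prescribed freely on a finite-dimensional space. Choose $m$ with the stated properties and with

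$$m_j(e_0e_i)=-\delta_{ij}\,(\beta_0^{-1}+\beta_i^{-1})^{-1},\qquad1\le i,j\le n.$$

Let $a(\theta)$ be the symmetric $(n+1)\times(n+1)$ matrix with diagonal entries $(\varepsilon^2+|\theta|^2)^{1/2}$, with $a_{0i}=a_{i0}=\theta_i$ for $i\ge1$, and with all other entries zero. It is positive definite. Put $\gamma^i=\sum_j(a^{1/2})_{ij}e_j$. Then

$$\Theta=\sum_{i,j}a_{ij}\,\frac{e_i-e_ie_j}{\beta_j},$$

and all claims follow. □

An *elliptic $n$-factor model* consists of a smooth immersion $G$ from an open subset of $\mathbb R^n$ into $E$, with $\partial_iG\in E_0$, and a diffusion $d\xi=b(\xi)dt+\rho(\xi)dW$ with smooth coefficients and invertible $\rho$. We require that $G(\xi_t)$ obey the HJM drift condition. With $\tau^j=DG\cdot\rho^j$, this reads

$$AG+\sum_j\mathcal S(\tau^j)=DG\cdot b+\tfrac12\sum_jD^2G(\rho^j,\rho^j). \tag{6.3}$$

The next theorem extends to all such models the idea of [5, Section 5], where the Svensson family is embedded in a foliation.

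**Theorem 6.** *Let an elliptic $n$-factor model, a state $\xi_*$ and $\varepsilon>0$ be given. There are an open neighborhood $\mathcal U$ of $G(\xi_*)$ in $H$ and a benchmark volatility with $d=2n+1$ and $\delta(\ell)=n$ that has a generic FDR of dimension $d+1$ on $\mathcal U\cap E$. For every initial curve in $\mathcal U$, the local solution is*

$$r_t=u_t+G(\xi_t)+\sum_{i=0}^nZ_t^ie_i. \tag{6.4}$$

*Here $u$ is deterministic, $\xi$ is the given diffusion, and $Z$ is Gaussian and independent of $\xi$. If $r_0=G(\xi_0)$, then $r_t-G(\xi_t)$ is a sum of $n+1$ independent Vasicek models with volatility $\sqrt\varepsilon$.*

*Proof.* Let $M$ be spanned by the first and second partial derivatives of $G$ at $\xi_*$. Choose $m^0$ so that $m^0\circ DG(\xi_*)$ is invertible, and apply Lemma 8. Then $m\circ G$ is a diffeomorphism near $\xi_*$. So every $h$ near $G(\xi_*)$ can be written as $h=u+G(\xi)$ with $m(u)=0$ and $\xi=(m\circ G)^{-1}(m(h))$.

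Put $\theta(u)=-mA(u)$, and take as volatilities

$$\tau^1(\xi),\dots,\tau^n(\xi),\qquad\gamma^0(\theta(u)),\dots,\gamma^n(\theta(u)).$$

They are smooth functions of $\ell=(m,mA)$. The functionals $m_iA^j$ are linearly independent, by the order argument of Lemma 2. So $d_0=2n$, $d_q=n$ for $q\ge1$, and $\delta(\ell)=n$.

The space $\Lambda$ is $A$-invariant and is annihilated by $m$. Hence $\theta$ is invariant under translation by $\Lambda$. By (6.3), in the coordinates $(u,\xi)$,

$$\mu=\big(Au+\Theta(\theta(u)),\ \tilde b(\xi)\big),$$

where $\tilde b$ is the Stratonovich drift of $\xi$. The first component lies in $\ker m$ because $m\circ\Theta=\mathrm{id}$.

The volatilities span the distribution generated by the commuting fields $\partial_{\xi_i}$ and $e_i$. We have $[\mu,\partial_{\xi_i}]\in\langle\partial_{\xi_1},\dots,\partial_{\xi_n}\rangle$ and $[\mu,e_i]=\pm Ae_i\in\Lambda$. So this distribution is $V$, and it has dimension $2n+1$.

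Now let $u_t$ be the mild solution of $\dot u=Au+\Theta(\theta(u))$ with $u_0=r_0-G(\xi_0)$. It satisfies $m(u_t)=0$. Let $z_t=\sum_iZ^i_te_i$ solve

$$dz=Az\,dt+\sum_i\gamma^i(\theta(u_t))\,d\tilde W^i,\qquad z_0=0,$$

where $\tilde W$ is independent of $W$. The process (6.4) has coordinates $(u_t+z_t,\xi_t)$, and $\theta(u_t+z_t)=\theta(u_t)$. By Itô's formula and (6.3), it solves (1.1).

If $u_0=0$, then $u_t$ stays in the span of the $e_i$ and $e_i^2$. This span is $A$-invariant and annihilated by $m$. So $\theta\equiv0$, which gives the last claim. □

**Corollary 1.** i) *For every $n\ge1$ there is a generic FDR with $\delta(\ell)=n$ in which no leaf of $V$ contains an open piece of an affine space of dimension greater than $k-n$.*

ii) *Theorem 3 fails if $o(|y|)$ is replaced by $O(|y|)$, even when $\phi$ is analytic and $U=E$.*

*Proof.* i) By (6.1), $g_\kappa(\xi)-\frac12e^{-2\kappa x}$ is an elliptic one-factor model with $\rho=1$ and $b=\tanh\xi-\kappa\xi$. Let $G$ be the sum of $n$ independent such models with rationally independent rates $\kappa_i$.

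For small $\xi_i>0$, the first two terms of (6.2) show that $g_{\kappa_i}'$ and $g_{\kappa_i}''$ are linearly independent. Different $i$ involve disjoint sets of exponents, so all $2n$ functions are linearly independent. Apply Theorem 6 at such a point. As $\Lambda\cap M=0$, the functions remain independent modulo $\Lambda$ nearby.

The leaves of $V$ are the sets $u+G(\cdot)+\Lambda$. Along a line segment in a leaf,

$$\sum_i\big(\dot\xi_i^2\,g_{\kappa_i}''+\ddot\xi_i\,g_{\kappa_i}'\big)\in\Lambda.$$

Hence $\dot\xi=0$, and the segment is parallel to $\Lambda$. Finally, $\dim\Lambda=n+1=k-n$.

ii) Fix $\beta>\alpha$ and put $f_y(x)=e^{-\beta x}\cos(x+y)$. Then $Af_y=-\beta f_y+\partial_yf_y$. Apply Lemma 8 with $n=1$, $m^0=0$, and $M$ the span of all $f_y$ and $\mathcal S(f_y,f_{y'})$. With $\theta(h)=1-mA(h)$, take the three volatilities

$$f_{m(h)},\qquad\gamma^0(\theta(h)),\qquad\gamma^1(\theta(h)).$$

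They are analytic functions of $\ell=(m,mA)$ on $\mathbb R^2$, with squared norms $O(1+|\ell(h)|)$.

Both $m$ and $mA$ annihilate $\Lambda$ and all $f_y$. So the volatilities commute, the Stratonovich correction vanishes, and $m(\mu)=mA(h)+\theta(h)=1$. Consequently,

$$[\mu,f_{m(\cdot)}]=\pm(Af_y-\partial_yf_y)\big|_{y=m(h)}=\mp\beta f_{m(h)},\qquad[\mu,e_i]=\pm Ae_i.$$

Thus $V(h)=\Lambda\oplus\mathbb Rf_{m(h)}$ has dimension three on all of $E$. Since $m(\mu)=1$, it rotates in the direction of $\mu$. The FDR is not affine. □

**Remark 4.** Two cases are not settled here. Theorem 4 does not cover families $\ell$ that violate (2.1). Theorem 5 does not cover families for which (ND) holds at $q=1$ but fails at a higher order. Neither case arises for a list of benchmarks, and Theorems 2 and 3 apply in both.
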